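\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nil}{{\rm Nil}_3}
\newcommand{\Ct}{\widetilde{\mathbb C^\times}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title[Minimal surfaces vertical along one fiber]{Embedded minimal surfaces in
the three-dimensional Heisenberg group which are vertical along one fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the complete embedded minimal surfaces in the three-dimensional
Heisenberg group whose vertical points lie on one fiber. Apart from entire
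graphs, they are properly embedded planes which either twist by an angle at most
$\pi$ or are periodic. Both kinds are parametrized by lower semicontinuous
functions on the circle. In particular, there are properly embedded minimal
planes, different from vertical planes, whose Gauss image is arbitrarily small.
\end{abstract}
\maketitle

\section*{Introduction}
The Heisenberg group $\Nil$ fibers over the Euclidean plane. A point of a surface
is called \textit{vertical} if the surface is tangent to the fiber there. Minimal
surfaces without vertical points are by now well understood. Their normal Gauss
maps are harmonic maps into the hyperbolic plane \cite{Daniel}, and Dorfmeister,
Inoguchi and Kobayashi \cite{DIK} recover the surfaces from holomorphic data by a
loop group method. The complete ones are entire graphs by a theorem of Daniel and
Hauswirth \cite{DH}, and entire graphs were classified by Fern\'andez and Mira
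\cite{FM}. Through the duality of Lee \cite{Lee} they correspond to entire surfaces
of constant mean curvature in Minkowski $3$-space, which Bonsante, Seppi and Smillie
\cite{BSS} parametrize by lower semicontinuous functions on the circle. For recent
results on their geometry see \cite{Manzano}.

This theory stops at vertical points, where the Gauss map reaches the ideal
boundary of the hyperbolic plane and the extended frame of \cite{DIK} blows up.
Many complete examples with vertical points are known, among them helicoids,
catenoids and the surfaces of \cite{DH, Cartier, CMR}, but there is no comparable
classification.

In Euclidean $3$-space three rigidity theorems govern the simplest complete minimal
surfaces. Embedded ones of finite topology are proper, by Colding and Minicozzi
\cite{CM}. A properly embedded, simply connected one is a plane or a helicoid, by
Meeks and Rosenberg \cite{MR}. The Gauss image of a non-flat one is dense, by
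Osserman \cite{Osserman}. In other Thurston geometries the picture varies.
Hoffman and White \cite{HW} showed that axial minimal surfaces in
$\mathbb S^2\times\R$ are helicoidal, while in $\mathbb H^2\times\R$ reflection in a
vertical geodesic produces new embedded planes \cite{PR}, and even non-proper ones
\cite{RT}.

In this paper we extend the classification of entire graphs to the first case in
which vertical points occur, namely to complete embedded minimal surfaces that are
vertical along one fiber. Neither properness nor any bound on the topology or the
curvature is assumed. We prove that such a surface is a properly embedded plane of
one of two kinds (Theorems \ref{thm:dichotomy} and \ref{thm:main}). For a
\textit{twisted plane}, the tangent plane turns along the fiber by a total angle
$\alpha\le\pi$, always in the same sense, and the surface lies over a double wedge
of angle $\alpha$. For a \textit{generalized helicoid}, it turns infinitely often,
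and the surface is invariant under a vertical translation. Twisted planes of angle
$\alpha$ correspond bijectively to lower semicontinuous functions with values in
$(0,\infty]$ on an open arc of length $\alpha$. Generalized helicoids, together with
the entire graphs that are symmetric about the fiber, correspond bijectively to the
even functions of this kind on the circle which are somewhere finite.

Thus the two kinds form infinite-dimensional families. Moreover, Osserman's theorem
fails in $\Nil$ in a strong sense: every neighborhood of a horizontal direction
contains the Gauss image of a twisted plane (Corollary \ref{coro:Gauss}). These
surfaces are entire graphs along a horizontal left-invariant vector field, with
arbitrarily small slope. They are Riemannian counterparts of the non-planar entire
intrinsic graphs of sub-Riemannian geometry found in \cite{DGN}.

We proceed as follows. Each half of the surface is shown to be a graph over a
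sector in the universal cover of the punctured plane. Here we adapt the boundary
analysis of \cite{HRS, DH}. A flux argument in the manner of Collin and Krust
\cite{CK} then compares the two halves. The dual surface in Minkowski $3$-space has
a vertex and, for twisted planes, two lightlike edges. We solve the Dirichlet problem
at infinity for such surfaces, using the theory of Bartnik and Simon \cite{BS}. The
description of the data at infinity is taken from \cite{BSS}, where smooth entire
surfaces are treated. Other minimal graphs over wedges in $\Nil$ were constructed in
\cite{Cartier, NST}.

The assumption on the vertical points is essential for our method. We do not
classify all embedded minimal planes in $\Nil$, and we do not settle the
classification of complete stable minimal surfaces beyond the parabolic case of
\cite{MPR}.

In Section \ref{sc:prelim} we collect facts on minimal graphs. Sections
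\ref{sc:structure} and \ref{sc:embedded} determine the shape of the surfaces.
Section \ref{sc:Dirichlet} solves the problem at infinity, and Section
\ref{sc:classification} completes the classification. Section \ref{sc:examples}
contains examples.

\section{Minimal graphs in $\Nil$ and their twins}\label{sc:prelim}
\subsection{}
We realize $\Nil$ as $\R^3(x,y,z)$ with the metric
$$
ds^2=dx^2+dy^2+\left(dz+\tfrac12(y\,dx-x\,dy)\right)^2
$$
and the left-invariant orthonormal frame $E_1=\partial_x-\frac y2\partial_z$,
$E_2=\partial_y+\frac x2\partial_z$, $E_3=\partial_z$. We write
$\zeta=x+iy=re^{i\vartheta}$, and $\zeta\cdot\zeta'$ for the Euclidean scalar product.
The fiber over $\zeta=0$ is denoted by $Z$. The isometries preserving $Z$ are generated
by the vertical translations, the rotations about $Z$, and
$(x,y,z)\mapsto(x,-y,-z)$. We put $R(\zeta,z)=(-\zeta,z)$. The universal cover $\Ct$ of
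$\C^\times=\C\setminus\{0\}$ has coordinates $(r,\vartheta)\in(0,\infty)\times\R$, and
$S_I=\{(r,\vartheta)\mid\vartheta\in I\}$ denotes the sector over an interval $I$.

For a surface with unit normal $N=n_1E_1+n_2E_2+\nu E_3$, the \textit{Gauss map} is
$(n_1,n_2,\nu)$. The vertical points are the zeros of $\nu$. On a minimal surface
$\nu$ is a Jacobi function. Surfaces are connected, and \textit{embedded} means
injectively immersed.

\subsection{}
For a function $u$ on a domain in $\C$ or $\Ct$ we put
$$
Gu=\left(u_x+\tfrac y2,\ u_y-\tfrac x2\right),\qquad X_u=\frac{Gu}{\sqrt{1+|Gu|^2}} .
$$
The upward normal of the graph $z=u$ has $(n_1,n_2)=-X_u$, and the graph is minimal if
and only if $\dv X_u=0$. Let $J(a,b)=(-b,a)$. The \textit{twin} $v$ of a minimal graph
\cite{Lee} is defined locally, up to a constant, by
\begin{equation}\label{eq:twin}
Dv=JX_u,\qquad\mbox{that is,}\qquad dv=n_2\,dx-n_1\,dy .
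\end{equation}
It satisfies
\begin{equation}\label{eq:CMC}
|Dv|<1,\qquad \dv\frac{Dv}{\sqrt{1-|Dv|^2}}=1 .
\end{equation}
Conversely, each solution of \eqref{eq:CMC} is locally the twin of a minimal graph,
unique up to a vertical translation. Equation \eqref{eq:CMC} says that the graph of
$v$ is a spacelike surface of mean curvature $1/2$ in Minkowski $3$-space. Hence it is
invariant under the isometries of that space which preserve the time orientation.

Two families will serve as barriers. For the hyperboloid $\sqrt{\delta^2+|\zeta|^2}$
the divergence in \eqref{eq:CMC} equals $2/\delta$. The helicoid $u=c\vartheta$ is
minimal, with twin
\begin{equation}\label{eq:vc}
v_c(r)=\int_0^r\frac{s^2/2-c}{\sqrt{s^2+(s^2/2-c)^2}}\,ds .
\end{equation}
Note that $v_c\ge-r$, that $r-v_c$ is bounded for each $c$, and that $v_c\to-r$ as
$c\to+\infty$.

\begin{Lemma}\label{lem:flux}
Let $u_1,u_2$ be minimal graphs over an open set $U\subset\Ct$, and $d=u_1-u_2$.
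\begin{enumerate}
\item If $d$ is bounded from above and the closure of $\{d>0\}$ in $\Ct$ lies in $U$,
then $d$ is locally constant on $\{d>0\}$.
\item If $U\supset\{r\le1\}$, if $d$ and $Du_1$ descend to $\C^\times$, and if $d\le0$
for $r=1$, then $d\le 0$ for $r\le1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The field $Y=X_{u_1}-X_{u_2}$ is divergence free and $|Y|\le2$. The Hessian of
$\sqrt{1+|\xi|^2}$ is positive and at most the identity. Therefore
$Dd\cdot Y\ge|Y|^2$, and $Y$ vanishes only where $Dd$ does.

(1) Testing $\dv Y=0$ with $\eta^2d_+$, where $\eta$ has compact support in $\Ct$, gives
$$
\int_{\{d>0\}}\eta^2|Y|^2\le4(\sup d_+)^2\int|D\eta|^2 .
$$
Since $\Ct$ is conformally $\C$, we can let $\eta\to1$ with $\int|D\eta|^2\to0$.

(2) On the punctured disk we test with $\eta\arctan d_+$, where $\eta$ vanishes near
$0$, $\eta\to1$ and $\int|D\eta|\to0$. We obtain $Dd=0$ on $\{d>0\}$, so this set is
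empty.
\end{proof}

\subsection{}\label{subsc:known}
We will use the following known results.

(A) A minimal surface without vertical points is stable. Its second fundamental form is
therefore bounded in terms of the intrinsic distance to the boundary \cite{RST}. Hence
intrinsic disks of fixed radius which stay away from the boundary subconverge smoothly,
after left translations. If $\nu\to0$ at the centers, then by the maximum principle the
limit is a piece of a vertical plane.

(B) If a minimal graph tends to $\pm\infty$ along a straight boundary segment with outer
normal $n$, then the twin has derivative $\pm1$ along this segment in the direction $Jn$.
This is the flux lemma of Jenkins and Serrin \cite{JS}, see \cite{DMN} for $\Nil$.

(C) Let $\Omega\subset\C$ be a bounded domain. A function $v$ with $|Dv|\le1$ is a
\textit{weak solution} of \eqref{eq:CMC} if it maximizes
$\int_\Omega(\sqrt{1-|Dv|^2}-v)$ for its boundary values. By \cite{BS}, there is a unique
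weak solution for all $1$-Lipschitz boundary data. Solutions are weak solutions, weak
solutions obey the comparison principle, and their locally uniform limits are weak
solutions. A weak solution is a smooth solution of \eqref{eq:CMC} near every point which
does not lie on a \textit{light segment} with both ends on $\partial\Omega$. Here a light
segment is one along which $v$ has slope $\pm1$.

(D) An area-minimizing integral $2$-current in a Riemannian $3$-manifold is a smooth
embedded surface away from its boundary. If the current has multiplicity one and its
boundary is a smooth curve of multiplicity one, then it is a smooth surface with boundary
\cite{HS, St}.

\section{Surfaces which are vertical along one fiber}\label{sc:structure}
\subsection{}
In this section and the next, $\Sigma$ is a complete embedded minimal surface whose set of
vertical points is non-empty and contained in $Z$.

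Near a zero of order $k$, the zero set of $\nu$ consists of $k$ arcs crossing each other
\cite{Cheng}. Hence $k=1$ at each zero. By completeness and embeddedness the zero set is
all of $Z$, and no other point of $\Sigma$ projects to $0$. The surfaces $\Sigma$ and
$R(\Sigma)$ are tangent along $Z$, so they coincide by unique continuation.

Near $Z$ we parametrize $\Sigma$ by $(s,z)\mapsto(se^{i\Theta(s,z)},z)$. The Jacobian of
the projection to $\C$ is $s\,\Theta_z$. Since $\nu$ has simple zeros, the angle
$\theta(z)=\Theta(0,z)$ has nowhere vanishing derivative. We put
$$
I=\theta(\R),\qquad \varepsilon=-\operatorname{sign}\theta' .
$$
Let $M$ be the component of $\Sigma\setminus Z$ containing the side $s>0$. Then
$\Sigma=M\cup Z\cup R(M)$, and the projection $M\to\C^\times$ is a local diffeomorphism.
A point of $M$ over $\zeta$ has intrinsic distance at least $|\zeta|$ from $Z$, so (A)
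applies to $M$ over compact subsets of $\C^\times$. Near $Z$ we use the next lemma.

\begin{Lemma}\label{lem:twist}
Let $\Sigma_k$ be surfaces as above, and let $B_k\subset\Sigma_k$ be intrinsic balls of
radius $1$. If the oscillation of $\theta_k$ on $B_k\cap Z$ tends to $0$, then the second
fundamental forms are uniformly bounded on the concentric balls of radius $1/2$.
\end{Lemma}
\begin{proof}
Otherwise the usual blow-up gives a complete non-flat minimal surface in $\R^3$. If the
rescaled distance to $Z$ stays bounded, the limit contains a line along which its tangent
plane is constant. It is then flat. If this distance diverges, $\nu$ does not change sign on
the limit, which is flat by \cite{Osserman}. Both cases are contradictory.
\end{proof}

Suppose that $\theta(z)$ tends to a finite endpoint $\vartheta^*$ of $I$ as $z\to+\infty$ or
as $z\to-\infty$. By Lemma \ref{lem:twist} and unique continuation, $\Sigma$ converges near
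$(0,z)$, after vertical translation, to the vertical plane of direction $\vartheta^*$. In
particular:
\begin{equation}\label{eq:level}
\parbox{0.84\textwidth}{the level curves of $M$ issuing from $(0,z)$ project to curves which
converge in $C^1$ to the segment $\{re^{i\vartheta^*}\mid 0\le r\le1/4\}$.}
\end{equation}

\subsection{}
A \textit{lift} of a subset of $\C^\times$ is a continuous section of $M$ over it. Two lifts
of a connected set coincide if they agree at one point. The following argument goes back to
\cite{HRS, DH}.

\begin{Lemma}\label{lem:boundary}
Let $\sigma$ be a lift of a convex open set $U\subset\C^\times$, with height function $u$.
Assume that $\sigma$ does not extend to a neighborhood of a point $q\in\partial U$, $q\ne0$.
Then $\sigma$ extends to an open half-disk centered at $q$ whose diameter lies on a support
line of $U$, and $u$ tends to $+\infty$, or to $-\infty$, along this diameter.
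\end{Lemma}
\begin{proof}
Let $\zeta_k\in U$ tend to $q$. Then $\nu(\sigma(\zeta_k))\to0$. Indeed, otherwise (A) gives
lifts of disks of fixed radius about some $\zeta_k$, and these extend $\sigma$. So
neighborhoods of $\sigma(\zeta_k)$ subconverge, after vertical translation, to a piece of the
vertical plane over a line $\ell\ni q$.

We claim that $\ell$ is a support line of $U$. If not, $\ell$ contains points $q'\in U$
arbitrarily close to $q$. There are then curves in $M$ starting at $\sigma(\zeta_k)$, along which
$\nu\to0$, and whose projections converge in $C^1$ to $[q,q']$. These projections stay in the
convex hull of $\zeta_k$ and a small disk about $q'$, hence in $U$. Thus the endpoints converge
to $\sigma(q')$, where $\nu\ne0$. This proves the claim.

Choose Euclidean coordinates $(\xi,\eta)$ centered at $q$ such that a short segment of the
positive $\eta$-axis lies in $U$. The support lines at $q$ are of the form $\eta=m\xi$ with $m$
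bounded. By the claim, $|u_\eta|\to\infty$ as we approach $q$ along the segment, so $u$ is
eventually monotone there. If it were bounded, the lifted segment would have finite length. It
would converge to a point of $M$ over $q$, and $\sigma$ would extend. Hence we may assume that
$u\to+\infty$ along the segment, the case of $-\infty$ being analogous.

By (A), a neighborhood of the lifted segment in $M$ has the form
$$
\eta=f(\xi,z),\qquad|\xi|<\delta,\quad z\ge z_0 .
$$
We have $f_z\ne0$ because $\nu\ne0$, and $f(0,z)$ decreases to $0$. So $f(\xi,z)$ decreases in
$z$, and by the claim its limit is $m\xi$ for a support line $\eta=m\xi$. This neighborhood is
therefore a lift of $\{m\xi<\eta<f(\xi,z_0)\}$, whose height tends to $+\infty$ along
$\eta=m\xi$.
\end{proof}

In particular, on an open straight side of $U$ which avoids $0$, the set of points where
$\sigma$ does not extend is both open and closed.

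\begin{Lemma}\label{lem:triangle}
If the path formed by two sides of a closed triangle $\Delta\subset\C^\times$ has a lift, then
this lift extends to $\Delta$.
\end{Lemma}
\begin{proof}
Shrink $\Delta$ by the factor $t\in(0,1]$ towards the common vertex of the two sides. The set of
$t$ for which the lift extends to the shrunken triangle is a non-empty open interval in $(0,1]$.
At its supremum the lift is defined in the interior, and it extends near both ends of the third
side. By the preceding observation it extends along that whole side. So the interval is $(0,1]$.
\end{proof}

\subsection{}
We can now describe $M$.

\begin{Proposition}\label{prop:sector}
The surface $M$ is the graph of a function $u$ over the whole sector $S_I$, and
$u(r,\vartheta)\to\theta^{-1}(\vartheta)$ as $r\to0$. If the left endpoint of $I$ is finite, then
$\varepsilon u\to+\infty$ along the corresponding side of $S_I$. If the right endpoint is finite,
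then $\varepsilon u\to-\infty$ along the corresponding side.
\end{Proposition}
\begin{proof}
For $\vartheta\in I$ we lift the ray of direction $e^{i\vartheta}$ as far as possible, starting
from the point $(0,\theta^{-1}(\vartheta))$ of $Z$. This defines an open set $S\subset S_I$,
star-shaped with respect to the vertex, and an injective local diffeomorphism $\sigma:S\to M$. Let
$u$ be its height function.

\textit{Step 1: $\sigma(S)=M$.} It suffices to show that $\sigma(S)$ is closed. So let $a\in S$,
and suppose that a short segment $[a,b]$ has a lift starting at $\sigma(a)$. We must show that
this lift ends in $\sigma(S)$, which is clear if the segment is radial.

Otherwise we prolong the segment slightly and apply Lemma \ref{lem:triangle} to the triangles with
vertices $ta$, $a$, $b$, where $t\to0$. This gives a lift of the interior of the triangle with
vertices $0$, $a$, $b$. It extends near $b$, and hence along the whole side $(0,b]$. On the rays
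with $\vartheta\in I$ it agrees with $\sigma$. If an endpoint $\vartheta^*$ of $I$ lay strictly
between $\arg a$ and $\arg b$, then by \eqref{eq:level} the height of this lift would be unbounded
near an interior point of the triangle on the ray $\vartheta^*$. This is impossible, which proves
Step 1.

\textit{Step 2: $S=S_I$.} The intersection of $S$ with a sector of angle less than $\pi$ is convex.
Indeed, for two of its points $a,b$ and small $t$, the polygonal path through $a$, $ta$, $tb$, $b$
has a lift. Two applications of Lemma \ref{lem:triangle} show that $[a,b]$ has a lift, and
$[a,b]\subset S$ by Step 1.

Also by Step 1, $\sigma$ does not extend near any point of the boundary $\partial S$ of $S$ in
$\Ct$. Lemma \ref{lem:boundary} shows that $\partial S$ is locally straight. Its components are thus
radial rays or complete lines, and along each of them $u$ tends to $+\infty$ or to $-\infty$.

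Suppose that a complete line $\ell$ occurs. Since $S$ is star-shaped, it contains the open strip
between $\ell$ and the parallel line through $0$. On the closed strip the twin $v$ is $1$-Lipschitz,
and by (B) it has slope $1$ along $\ell$. Comparing $v$ with its values at points tending to the two
ends of $\ell$, we see that $v$ is affine with $|Dv|=1$ on the strip. This contradicts
\eqref{eq:CMC}. So $\partial S$ consists of radial rays, and $S=S_I$.

Finally, the signs of the infinite boundary values are given by \eqref{eq:level}.
\end{proof}

\section{Consequences of embeddedness}\label{sc:embedded}
\subsection{}
The twin $v$ of $u$ is defined on $S_I$. Since $|Dv|<1$, it has a limit as $r\to0$ which does not
depend on $\vartheta$. We normalize this limit to be $0$.

\begin{Theorem}\label{thm:dichotomy}
Exactly one of the following holds{\rm:}
\begin{enumerate}
\item The interval $I$ has length $\alpha\le\pi$, the angle $\theta$ is decreasing, and $v=r$ on both
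sides of $S_I$.
\item $I=\R$, and $u(r,\vartheta+\pi)-u(r,\vartheta)$ is a non-zero constant. The surface $\Sigma$ is
invariant under a vertical translation, and $v$ descends to an even function on $\C$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Assume first that $I'=I\cap(I-\pi)$ is not empty. Over $S_{I'}$ the surface $R(M)$ is the graph of
$u(r,\vartheta+\pi)$. We put
$$
d(r,\vartheta)=\varepsilon\left(u(r,\vartheta)-u(r,\vartheta+\pi)\right).
$$
As $r\to0$, this function has a positive limit. If $d$ vanished at a point, then the two graphs would
agree near that point because $\Sigma$ is embedded, and $d$ would vanish identically by analyticity.
Hence $d>0$. By Proposition \ref{prop:sector}, $d\to+\infty$ along every side of $S_{I'}$
corresponding to a finite endpoint of $I'$. Lemma \ref{lem:flux} (1) therefore applies to $c-d$ for
every constant $c$, and shows that $d$ is constant. Consequently $I'$ has no finite endpoint, so
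$I=\R$. The functions $v(r,\vartheta)$ and $v(r,\vartheta+\pi)$ have the same gradient and the same
limit at the vertex, so they agree. This is case (2).

Assume now that $I=(a,b)$ with $b-a\le\pi$, and put $e_a=e^{ia}$, $e_b=e^{ib}$. By Proposition
\ref{prop:sector} and (B) we have $v=\varepsilon r$ on both sides. It remains to exclude
$\varepsilon=-1$. In that case the Lipschitz bound along the sides gives
$$
v\le\min(-\zeta\cdot e_a,\,-\zeta\cdot e_b)\le0\qquad\mbox{on }S_I .
$$
So $v\le v_c$ on the sides and near infinity, for every $c$. By the maximum principle $v\le v_c$ on
$S_I$. Letting $c\to+\infty$ we obtain $v\le-r$, which contradicts $|Dv|<1$.
\end{proof}

\subsection{}
For a $1$-Lipschitz function $v$ on $\C$ and $e\in\mathbb S^1$, the quantity $r-v(re)$ is
non-decreasing in $r$. Its limit
$$
\varphi_v(e)=\lim_{r\to\infty}\left(r-v(re)\right)\in(-\infty,+\infty]
$$
is a lower semicontinuous function of $e$, the \textit{asymptotic function} of $v$. The Lipschitz
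bound gives
\begin{equation}\label{eq:support}
v(\zeta)\ge\zeta\cdot e-\varphi_v(e)\qquad\mbox{for all }\zeta\in\C,\ e\in\mathbb S^1 .
\end{equation}

\begin{Definition}
A \textit{datum} is a pair $(W,\varphi)$, where $\varphi:\mathbb S^1\to[0,\infty]$ is lower
semicontinuous, of one of the following types:
\begin{itemize}
\item[(T)] $W$ is an open wedge with vertex $0$ and angle $\alpha\in(0,\pi]$. The function $\varphi$
is positive on the directions of $W$, zero on the directions $e_a,e_b$ of its sides, and infinite
elsewhere.
\item[(H)] $W=\C^\times$. The function $\varphi$ is positive, even, and not identically infinite.
\end{itemize}
A \textit{solution} for the datum is a $1$-Lipschitz function $v$ on $\C$ which satisfies
\eqref{eq:CMC} in $W$, has $\varphi_v=\varphi$, and on $\C\setminus W$ equals
$\max(\zeta\cdot e_a,\zeta\cdot e_b)$ in case (T) and $0$ in case (H).
\end{Definition}
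In both cases a solution equals $|\zeta|$ on $\partial W$.

\begin{Corollary}\label{coro:datum}
The twin of $M$ is the restriction of a solution for a datum. The datum is of type {\rm(T)} in case
{\rm(1)} of Theorem \ref{thm:dichotomy} and of type {\rm(H)} in case {\rm(2)}.
\end{Corollary}
\begin{proof}
In case (1) we take $W=S_I$ and extend $v$ by $\max(\zeta\cdot e_a,\zeta\cdot e_b)$. In both cases
$\varphi_v>0$ on the directions of $W$, because $|Dv|<1$. We only have to exclude
$\varphi_v\equiv\infty$ in case (2). Then $v-r\to-\infty$ uniformly by Dini's argument. As above,
$v\le v_c$ for all $c$, which is a contradiction.
\end{proof}

\section{The Dirichlet problem at infinity}\label{sc:Dirichlet}
\subsection{}
Since $\varphi$ is only semicontinuous, the difference of two solutions need not tend to zero
uniformly. We prove uniqueness by means of the Lorentzian distance instead.

\begin{Proposition}\label{prop:unique}
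Let $F\subset\C$ be closed, possibly empty. Let $v_1,v_2$ be $1$-Lipschitz functions on $\C$ which
agree on $F$ and satisfy \eqref{eq:CMC} on $\C\setminus F$. If $\varphi_{v_1}=\varphi_{v_2}$, then
$v_1=v_2$.
\end{Proposition}
\begin{proof}
Write $\varphi$ for the common asymptotic function, and suppose that $v_2>v_1$ somewhere. Call a pair
$(p,q)$ \textit{timelike} if $v_2(q)-v_1(p)>|q-p|$, and put
$$
\delta(p,q)=\sqrt{(v_2(q)-v_1(p))^2-|q-p|^2} .
$$
For a timelike pair, $v_2>v_1$ holds at $p$ and at $q$, so neither point lies in $F$. Let $\delta>0$ be
the supremum of $\delta(p,q)$ over all timelike pairs.

We first show that $\delta\le2$. Fix a point $p$ occurring in a timelike pair. Since $|Dv_1(p)|<1$,
\eqref{eq:support} gives, for every $e\in\mathbb S^1$,
$$
v_1(p)>v_1(p+e)-1\ge p\cdot e-\varphi(e).
$$
The open sets $\{e\mid r-v_2(re)>p\cdot e-v_1(p)\}$ therefore increase with $r$ and cover $\mathbb S^1$.
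So for all large $r$ and all $e$,
$$
v_2(re)-v_1(p)<r-p\cdot e\le|re-p| .
$$
Hence $\delta(p,\cdot)$ attains a maximum $\delta_p>0$. There the hyperboloid
$v_1(p)+\sqrt{\delta_p^2+|\zeta-p|^2}$ touches $v_2$ from above, whence $1\le2/\delta_p$.

Now take timelike pairs with $\delta_k=\delta(p_k,q_k)\to\delta$. Apply isometries of Minkowski $3$-space,
preserving the time orientation, which take $(p_k,v_1(p_k))$ to $(0,0)$ and $(q_k,v_2(q_k))$ to
$(0,\delta_k)$. The two graphs become graphs of $1$-Lipschitz functions $v_1^k,v_2^k$ on $\C$. A
subsequence converges locally uniformly to functions $w_1,w_2$ with
\begin{equation}\label{eq:twopoint}
w_1(0)=0,\qquad w_2(0)=\delta,\qquad w_2(q)-w_1(p)\le\sqrt{\delta^2+|q-p|^2} .
\end{equation}
On the disk $|\zeta|<\delta/3$ we have $v_1^k<v_2^k$ for large $k$. The points of the original graphs
over $F$ belong to both graphs, so none of them is mapped over this disk. Thus $v_1^k$ and $v_2^k$ satisfy
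\eqref{eq:CMC} on the disk, and $w_1,w_2$ are weak solutions there.

By \eqref{eq:twopoint}, at $0$ the function $w_2$ is touched from above, and $w_1$ from below, by smooth
functions with vanishing gradient. So no light segment of $w_1$ or $w_2$ passes through $0$. By (C) both
functions are smooth near $0$, with $Dw_j(0)=0$ and hence $\Delta w_j(0)=1$. We put $p=\lambda q$ in
\eqref{eq:twopoint} and take the Laplacian at $q=0$. This gives
$$
1-\lambda^2\le\frac{2(1-\lambda)^2}{\delta},
$$
which is false for $\lambda$ slightly smaller than $1$. Thus $v_2\le v_1$, and the assertion follows by
symmetry.
\end{proof}

\subsection{}
We turn to existence.

\begin{Theorem}\label{thm:Dirichlet}
Every datum $(W,\varphi)$ has exactly one solution $v$. For type {\rm(H)} it is even.
\end{Theorem}
\begin{proof}
Uniqueness and evenness follow from Proposition \ref{prop:unique}. For existence we consider the
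$1$-Lipschitz function
$$
\psi(\zeta)=\sup_{e\in\mathbb S^1}\left(\zeta\cdot e-\varphi(e)\right)\le|\zeta| .
$$
By lower semicontinuity,
\begin{equation}\label{eq:psi}
s-\psi(se)=\inf_{e'\in\mathbb S^1}\left(s(1-e\cdot e')+\varphi(e')\right)\longrightarrow\varphi(e)
\qquad(s\to\infty).
\end{equation}
In case (T) we have $\psi\ge\max(\zeta\cdot e_a,\zeta\cdot e_b)$, with equality outside $W$. In case (H)
we have $\psi\ge-\min\varphi$, since $\varphi$ is even.

For large $\rho$, let $v^\rho$ be the weak solution on $W\cap\{|\zeta|<\rho\}$ with boundary values
$|\zeta|$ on $\partial W$ and $\psi$ on the circle $|\zeta|=\rho$. These data are $1$-Lipschitz and at
least $\psi$. Following the ray from $\zeta$ in a direction $e$ until it meets the boundary, we find
$v^\rho(\zeta)\ge\zeta\cdot e-\varphi(e)$. Thus $v^\rho\ge\psi$. On the other hand, for $|p|\ge\min\varphi$
the hyperboloid
$$
h_p(\zeta)=\psi(p)+\sqrt{4+|\zeta-p|^2}
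$$
satisfies $h_p\ge\psi$ and $h_p(0)\ge0$. It lies above the boundary data, so $v^\rho\le h_p$.

A subsequence converges, as $\rho\to\infty$, to a function $v$ which is a weak solution on bounded
subdomains of $W$. We extend it by $\psi$ in case (T). Then $v$ is $1$-Lipschitz and $\psi\le v\le h_p$.
Taking $p=se$ and using \eqref{eq:psi}, we obtain $\varphi_v=\varphi$.

If $v$ is not a smooth solution of \eqref{eq:CMC} in $W$, then by (C) there is a light segment in $W$ each
of whose ends lies on $\partial W$ or at infinity. We orient it so that $v$ increases. The initial end is
not at infinity. In case (H) this holds because $v$ is bounded from below. In case (T) it holds because
$v\ge\max(\zeta\cdot e_a,\zeta\cdot e_b)$ and $e_a\ne e_b$. So the segment starts at a point
$p\in\partial W$, and along it
$$
|p|+s=v(p+se)\le|p+se| .
$$
Hence the segment is radial. As it lies in $W$, it is a whole ray from $0$, and $\varphi(e)=0$ for a
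direction $e$ of $W$. This contradicts the definition of a datum.
\end{proof}

\section{The classification}\label{sc:classification}
Given a datum $(W,\varphi)$ with solution $v$, let $u$ be a minimal graph with twin $v$. It is defined on $W$
for type (T) and on $\Ct$ for type (H), and is unique up to a constant. For type (H) the evenness of $v$ gives
\begin{equation}\label{eq:pitch}
u(r,\vartheta+\pi)=u(r,\vartheta)+\pi c
\end{equation}
with a constant $c$, the \textit{pitch} of the datum. We denote the graph of $u$ by $M$.

\begin{Theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item For every datum of type {\rm(T)}, and every datum of type {\rm(H)} with non-zero pitch,
$$
\Sigma(W,\varphi)=M\cup Z\cup R(M)
$$
is a properly embedded minimal plane whose set of vertical points is $Z$.
\item For a datum of type {\rm(H)} with pitch zero, $u$ extends to an entire graph. Among the data
$(\C^\times,\varphi+t)$, $t\in\R$, at most one has pitch zero.
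\item Every complete embedded minimal surface in $\Nil$ whose vertical points lie on one fiber is an entire
graph or is congruent to a surface in {\rm(1)}. Two surfaces in {\rm(1)} are congruent if and only if their
data differ by an element of $\mathrm O_2$.
\end{enumerate}
\end{Theorem}
The surfaces in (1) are the \textit{twisted planes} for type (T) and the \textit{generalized helicoids} for
type (H).

\begin{proof}
\textit{Step 1: calibrations.} Let $v_k$ be mollifications of $(1-1/k)v$ which converge to $v$ locally
uniformly on $\C$, and smoothly on compact subsets of $W$. The vector fields
$$
N_k=-(v_k)_yE_1+(v_k)_xE_2+\sqrt{1-|Dv_k|^2}\,E_3
$$
on $\Nil$ are smooth, of unit length and divergence free. By \eqref{eq:twin}, over $W$ they converge to the
field $N$ which is the upward normal of $M$ and of its vertical translates.

Apply the divergence theorem to $N$ on the part of $\{z<u\}$ inside a box $O\times(-h,h)$, where $O$ is convex
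and relatively compact in $W$. It shows that the area of a sheet of $M$ inside the box is at most the area of the
boundary of the box. Hence the graph of $u$ over any sector of angle at most $\pi$ has locally finite area in
$\Nil$.

\textit{Step 2: type {\rm(T)}.} After a rotation, $W=\{0<\vartheta<\alpha\}$. Let $P$ be the open vertical
half-plane over the side $\vartheta=0$, and let $\Omega=\{\zeta\in W,\ z<u\}$. Near a point of $P$ consider
$\Omega'=\Omega\cup\{y\le0\}$. Its reduced boundary consists of a part of $M$, with outer normal $N$, and a subset
of $P$, with outer normal $E_2$. Since $v=x$ along the side and $(v_k)_x\le1$, we have $(v_k)_x\to1$ in
$L^1_{\rm loc}$ on the side. So $N_k\to E_2$ in $L^1_{\rm loc}(P)$. The flux of $N_k$ through $\partial\Omega'$
therefore converges to the area of $\partial \Omega'$, and $\Omega'$ locally minimizes the perimeter.

By (D), $\partial\Omega'$ is a smooth minimal surface in $\{y\ge0\}$. By the maximum principle, it coincides with
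$P$ near any point where it meets $P$. In particular $M$ does not accumulate at any point of $P$, that is,
$|u|\to\infty$ along the side. Since $v=r$ there, (B) shows that $u\to+\infty$. In the same way $u\to-\infty$
along the other side.

It follows that $M\cup Z$ is closed, and that the boundary of the current $\Omega$ is the sum of $M$ and $P$.
Hence $M$ is a locally integral current with boundary $\pm Z$.

\textit{Step 3: type {\rm(H)}.} By \eqref{eq:pitch}, the function $u-c\vartheta$ descends to $\C^\times$. Comparing
$u$ with vertical translates of the helicoid $c\vartheta$ by Lemma \ref{lem:flux} (2), we see that $u-c\vartheta$ is
bounded near $0$.

If $c\ne0$, then $M$ is embedded and $M\cup Z$ is closed. Each compact set meets only finitely many sheets of $M$, so
$M$ has locally finite area. The region between $M$ and the half-helicoid $z=c\vartheta$ shows that these two currents
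have the same boundary, namely $\pm Z$. If $c=0$, we regard $M$ as a graph over $\C^\times$, and the same argument
shows that it has no boundary.

\textit{Step 4: regularity.} In all cases $M$ is a current of multiplicity one. It is area-minimizing, because the
flux of $N_k$ through its bounded parts converges to their area. In the cases of (1), $M\cup Z$ is a smooth surface
with boundary $Z$ by (D), and it extends analytically by the rotation $R$. The sets $M$ and $R(M)$ are disjoint. For
type (T) this follows from $W\cap(-W)=\emptyset$, and for type (H) from \eqref{eq:pitch}. So $\Sigma(W,\varphi)$ is a
properly embedded minimal surface which is vertical exactly along $Z$. By Proposition \ref{prop:sector} it consists of
two half-planes glued along $Z$. This proves (1).

If the pitch is zero, then the closure of $M$ is a smooth minimal surface on which $\nu\ge0$. By the maximum principle
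$\nu>0$, so it is an entire graph, and $v$ satisfies \eqref{eq:CMC} on all of $\C$. Suppose this happens for both
$\varphi$ and $\varphi+t$, with solutions $v$ and $v'$. Proposition \ref{prop:unique} with $F=\emptyset$ gives
$v'=v-t$. As $v(0)=v'(0)=0$, we have $t=0$. This proves (2).

\textit{Step 5: proof of {\rm(3)}.} A complete minimal surface without vertical points is an entire graph
\cite[Theorem 3.1]{DH}. Otherwise we move the fiber to $Z$ by a left translation. By Corollary \ref{coro:datum} and
Theorem \ref{thm:Dirichlet}, the surface is a vertical translate of some $\Sigma(W,\varphi)$. For type (H) the pitch is
non-zero by Theorem \ref{thm:dichotomy}.

A congruence between two such surfaces preserves $Z$. After composing with $R$, we may assume that it maps the half $M$
of one surface to that of the other. By \eqref{eq:twin}, the isometries preserving $Z$ act on twins through their linear
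action on $\C$, which gives all of $\mathrm O_2$. The last assertion follows.
\end{proof}

\begin{Remark}
All isometries of $\Nil$ preserve the orientation. By Theorem \ref{thm:dichotomy}, every twisted plane turns clockwise
as $z$ increases, so these surfaces have no mirror images. Generalized helicoids occur with both senses of rotation, as
the first example below shows.
\end{Remark}

\section{Examples}\label{sc:examples}
\subsection{Helicoids and horizontal umbrellas}
The functions $v_c$ in \eqref{eq:vc} are solutions for constant data of type (H). As $c$ runs through $\R$, the constant
$\varphi$ runs through $(0,\infty)$. By uniqueness, constant data therefore give exactly the helicoids $z=c\vartheta$ and,
for $\varphi=2$, the horizontal umbrella $z=0$ with twin $\sqrt{4+r^2}-2$. A non-constant datum is not rotationally
invariant, so its surface is not invariant under a continuous group of screw motions about $Z$.

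\subsection{Helicoids with the ends of a hyperbolic paraboloid}
Let $\varphi$ take a finite value $t>0$ at $\pm i$ and be infinite elsewhere. For $t=1$ the solution is
$\sqrt{1+y^2}-1$, the twin of the hyperbolic paraboloid $z=xy/2$. By Theorem \ref{thm:main} (2), every $t\ne1$ gives a
generalized helicoid.

\subsection{Twisted planes with small Gauss image}
For $\alpha\in(0,\pi]$ let $W=\{0<\vartheta<\alpha\}$, and let $\varphi=\alpha$ on the directions of $W$. We denote the
resulting twisted plane by $\Sigma_\alpha$, and orient it by the normal which points upward on $M$.

\begin{Corollary}\label{coro:Gauss}
As $\alpha\to0$, the Gauss maps of $\Sigma_\alpha$ converge uniformly to $(0,1,0)$. Consequently, every neighborhood of a
point on the equator of $\mathbb S^2$ contains the Gauss image of a properly embedded minimal plane which is not a vertical
plane. For small $\alpha$, each integral curve of $E_2$ meets $\Sigma_\alpha$ exactly once.
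\end{Corollary}
\begin{proof}
On $\Sigma_\alpha$ define functions $t$ and $\tilde r$ which are odd under $R$ and equal $v$ and $r$ on $M$. By
\eqref{eq:twin} we have $dt=n_2\,dx-n_1\,dy$ on all of $\Sigma_\alpha$. By \eqref{eq:support} we have
$r-\alpha\le v\le r$ on $W$, so $|t-\tilde r|\le\alpha$. Moreover $\tilde r-x$ is $\alpha$-Lipschitz on $\Sigma_\alpha$.
Hence the oscillation of $t-x$ on any intrinsic ball of radius $1/2$ is at most $3\alpha$.

Take any $\alpha_k\to0$ and any points $p_k\in\Sigma_{\alpha_k}$. By Lemma \ref{lem:twist}, after left translations the
balls of radius $1/2$ about $p_k$ subconverge smoothly. On the limit,
$$
(n_2-1)\,dx-n_1\,dy=0 .
$$
At a point with $\nu\ne0$ the forms $dx$ and $dy$ would be independent, giving $n_2=1$, which is absurd. So $\nu\equiv0$.
Evaluating the form on the tangent vector $n_2E_1-n_1E_2$ now gives $1-n_2=0$. This proves the uniform convergence. The
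other points of the equator are obtained by rotation.

Finally, let $\alpha$ be so small that $n_2>1/2$, and put $w=z-xy/2$. The integral curves of $E_2$ are the fibers of
$(x,w)$, and $(x,w):\Sigma_\alpha\to\R^2$ is a local diffeomorphism. Along a lift of a segment of $\R^2$ we have
$$
n_1x'+n_2y'+\nu(w'+yx')=0,
$$
so $|y'|\le C(1+|y|)$. The lift therefore has finite length, and it exists over the whole segment by completeness. Thus
$(x,w)$ is a covering map, and hence a diffeomorphism.
\end{proof}

\begin{Remark}
A properly immersed minimal surface on one side of a vertical plane is a vertical plane \cite{DH}. By contrast,
$\Sigma_\alpha$ lies over a double wedge of arbitrarily small angle.
\end{Remark}

\end{document}
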